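\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\CM}{\mathcal C(M)}
\newcommand{\HM}{\mathcal H(M)}
\newcommand{\Of}{\mathcal O_f}
\newcommand{\Ef}{\mathcal E_f}
\newcommand{\Mf}{\mathcal M_f}
\newcommand{\Per}{\mathrm{Per}_f}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Invariant measures of typical maps via first returns]{Invariant measures of typical continuous maps: a short proof via first returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catsigeras and Troubetzkoy showed that, for a typical continuous map or homeomorphism of a compact manifold, the ergodic measures and the periodic measures have the same weak$^*$ closure, namely the set of pseudo-physical measures. We derive this from one perturbation supported in one small cube, followed by a conjugation. Neither shadowing nor triangulations are used. The proof applies to topological manifolds, with or without boundary, and to any reference measure of full support. We also recover the fact that the pseudo-physical measures are nowhere dense among the invariant ones.
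\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the description, due to Catsigeras and Troubetzkoy \cite{CT}, of the invariant measures of a typical continuous map of a compact connected manifold $M$. The dimension $m\ge1$ is arbitrary and a boundary is allowed. Their work followed that of Abdenur and Andersson \cite{AA} on Birkhoff averages of typical maps. For related results see \cite{B1,B2,H,T}.

Write $\CM$ and $\HM$ for the spaces of continuous self-maps and of homeomorphisms of $M$, with the $C^0$ topology. A property is \emph{typical} if it holds on a countable intersection of dense open sets. Let $\Mf$ be the set of $f$-invariant Borel probabilities. It contains the set $\Ef$ of ergodic measures, the set $\Per\subset\Ef$ of measures carried by one periodic orbit, and the set $\Of$ of pseudo-physical measures (Definition \ref{def-pp}). Our aim is a short proof of the main theorem of \cite{CT}.

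\begin{theorem}\label{main}
A typical $f\in\CM$, and likewise a typical $f\in\HM$, satisfies
$$\overline{\Ef}=\overline{\Per}=\Of .$$
\end{theorem}

How large is this set? The same tools give the answer found in \cite{CT}.

\begin{theorem}\label{main2}
For a typical $f$ in either space, the interior of $\Of$ in $\Mf$ is empty.
\end{theorem}

In \cite{CT} the manifold is $C^1$ and $\Of$ is defined by Lebesgue measure. Here $M$ may be any compact connected topological manifold, and Lebesgue measure may be replaced by any finite Borel measure of full support.

The proof of Theorem \ref{main} in \cite{CT}, the only earlier one we know, has three separate ingredients. A perturbation in all the simplexes of a triangulation gives $\Of\subset\overline{\Per}$. The typicality of periodic shadowing, for which that paper refers to \cite{KMOP,PP}, gives $\Ef\subset\overline{\Per}$. A second perturbation, on a triangulation adapted to the periodic points, gives $\Per\subset\Of$. We replace all three by Lemma \ref{closing}: if a small cube around a recurrent point is squeezed towards that point, the first return to the cube produces a trapping region. This region reproduces the statistics of the recurrent point, which leads to $\Ef\subset\Of$ (Theorem \ref{erg}). It also catches a prescribed orbit. A conjugation then turns finitely many caught points into a set of nearly full measure (Theorem \ref{ae}), which leads to $\Of\subset\overline{\Per}$.

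Several ideas are borrowed. Our traps are a weaker form of the shrinking sets of \cite{CT} and of the cycles in the Shredding Lemma of \cite{AA}, and the radial squeeze is the one used in \cite{CT}. Obtaining persistent periodic points from Brouwer's theorem is classical; see \cite{H}. Theorem \ref{ae} is a version of results in \cite{AA,CT}. Closely related statements, for topological manifolds and arbitrary finite measures, are due to Bernardes \cite{B1,B2}. Our conjugation adapts the idea of Oxtoby and Ulam \cite{OU} that a homeomorphism can make a meagre set null. The Baire argument in Theorem \ref{erg} is modelled on the way Ma\~n\'e's ergodic closing lemma is applied to $C^1$-generic diffeomorphisms \cite[Theorem 3.8]{ABC}. No result of these papers is assumed below.

Section \ref{sec2} fixes the notation. Section \ref{sec3} contains the perturbation and the conjugation. Theorem \ref{main2} is proved in Section \ref{sec4}. Section \ref{sec5}, which does not depend on Section \ref{sec4}, completes the proof of Theorem \ref{main}.

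\section{The set-up}\label{sec2}
Fix a metric $\dist$ inducing the topology of $M$, and a finite Borel measure $\lambda$ that is positive on nonempty open sets, for instance Lebesgue measure. The letter $X$ stands for either $\CM$ or $\HM$, with the distance $\rho(f,g)=\max_x\dist(f(x),g(x))$. Composition is continuous, and so is inversion in $\HM$. In particular $\rho$ gives $\HM$ the same topology as the complete metric $\max\{\rho(f,g),\rho(f^{-1},g^{-1})\}$.

Let $\omega(x)$ be the set of limit points of the sequence $(f^nx)_{n\ge0}$, and call $z$ \emph{recurrent} if $z\in\omega(z)$. Every $\omega(x)$ contains a recurrent point: take any point of a minimal subset.

\subsection{Pseudo-physical measures}
We metrize the weak$^*$ topology on the compact space of Borel probabilities by
$$d(\mu,\nu)=\sup\Big\{\Big|\int\psi\,d\mu-\int\psi\,d\nu\Big| : \psi\colon M\to\R\text{ is $1$-Lipschitz}\Big\}.$$
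The empirical measures $e_n(f,x)=\frac1n\sum_{j=0}^{n-1}\delta_{f^jx}$ then satisfy
\begin{equation}\label{emp}
d\big(e_n(f,x),e_n(g,y)\big)\le\max_{0\le j<n}\dist(f^jx,g^jy).
\end{equation}
Let $p\omega(x)\subset\Mf$ be the nonempty set of limit points of $(e_n(f,x))_{n\ge1}$. Note that $p\omega(fx)=p\omega(x)$.

\begin{definition}[\cite{CE}]\label{def-pp}
A probability $\mu$ belongs to $\Of$, and is called \emph{pseudo-physical}, if each of the sets
$$A_\e(\mu)=\{x\in M: d(p\omega(x),\mu)<\e\},\qquad \e>0,$$
has positive $\lambda$-measure.
\end{definition}

Only the neighbourhoods of $\mu$ matter here, so any other metric for the weak$^*$ topology gives the same set $\Of$. This set is closed, because $d(\mu,\mu')<\e$ implies $A_\e(\mu')\subset A_{2\e}(\mu)$.

\subsection{The cubes}
Let $E$ be $\R^m$ or $\R^{m-1}\times[0,\infty)$, with the maximum norm $|\cdot|$. Let $\phi$ be a homeomorphism from an open subset of $M$ onto an open subset of $E$ that contains $\{y\in E:|y|\le1\}$. We call the open set $D=\{|\phi|<1\}$ a \emph{cube} with \emph{centre} $\phi^{-1}(0)$. For $0<s<1$, the set $sD=\{|\phi|<s\}$ is a cube with closure $s\overline D=\{|\phi|\le s\}$. Every point of $M$, on the boundary or not, is the centre of arbitrarily small cubes.

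For $n\ge1$, the \emph{$n$-th squeeze} of $D$ is the map $h\in\HM$ given in the chart by
$$h(y)=|y|^n\,y\quad\text{on }\overline D,\qquad h=\id\quad\text{off }D.$$
It fixes the centre, $\rho(h,\id)\le\diam D$, and $h(s\overline D)=s^{n+1}\overline D$. Thus, for fixed $s<1$ and large $n$, it sends $s\overline D$ into any prescribed neighbourhood of the centre.

\begin{lemma}\label{grid}
Let $\delta>0$. Up to a $\lambda$-null set, every cube $D$ is a finite disjoint union of cubes of diameter less than $\delta$.
\end{lemma}

\begin{proof}
For each $i$ the slices $\{y_i=c\}$ of $D$ are disjoint, so all but countably many are null. Remove finitely many null slices with $c\ne0$, spaced so closely that the remaining boxes have diameter less than $\delta$. Each box is a product of open intervals, except that the last factor may be of the form $[0,b)$. An affine change of each coordinate shows that it is a cube.
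\end{proof}

\section{Traps}\label{sec3}
An \emph{$\e$-trap} of $f$ is a pair $(B,p)$, where $B$ is a cube and $p\ge1$ is an integer, such that
$$f^p(\overline B)\subset B\qquad\text{and}\qquad \diam f^j(\overline B)<\e\quad\text{for }0\le j<p.$$
The bound on the diameters then holds for all $j\ge0$, and $(B,Np)$ is an $\e$-trap for every $N\ge1$. Let $W_\e(f)$ be the set of points whose forward orbit meets $B$ for some $\e$-trap $(B,p)$.

By compactness of $\overline B$, an $\e$-trap of $f$ is an $\e$-trap of all nearby maps. Hence
\begin{equation}\label{open}
\{(f,x): x\in W_\e(f)\}\ \text{ is open in } X\times M.
\end{equation}
If $h\in\HM$, then $h^{-1}$ carries cubes to cubes and increases diameters by at most $2\rho(h,\id)$. Hence
\begin{equation}\label{conj}
h^{-1}\big(W_{\e/2}(f)\big)\subset W_\e(h^{-1}\circ f\circ h)\quad\text{ if }\rho(h,\id)\le\e/4.
\end{equation}

\begin{lemma}\label{brouwer}
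Let $(B,p)$ be an $\e$-trap of $f$. There is $\nu\in\Per$ such that
\begin{enumerate}
\item[(a)] $d(e_p(f,y),\nu)<\e$ for all $y\in B$;
\item[(b)] $d(\mu,\nu)\le\e$ whenever $\mu\in p\omega(x)$ and the forward orbit of $x$ meets $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In its chart $\overline B$ is compact and convex, so by Brouwer's theorem $f^p$ has a fixed point $b\in B$. Put $\nu=e_p(f,b)=\lim_n e_n(f,b)$. By \eqref{emp}, $d(e_n(f,y),e_n(f,b))<\e$ for all $y\in B$ and $n\ge1$. Take $n=p$ for (a). For (b), take $y$ on the orbit of $x$ and let $n\to\infty$.
\end{proof}

The next lemma contains the perturbation on which Theorem \ref{main} rests.

\begin{lemma}\label{closing}
Let $f\in X$ and $x\in M$, and let $z\in\omega(x)$ be recurrent. Given $\e>0$ and $N\ge1$, every neighbourhood $\mathcal U$ of $f$ in $X$ contains a map $g$ with an $\e$-trap $(B,p)$ such that
\begin{enumerate}
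\item[(a)] $z\in B$, $p\ge N$ and $e_p(g,z)=e_p(f,z)$;
\item[(b)] the forward $g$-orbit of $x$ meets $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a cube $D$ centred at $z$, so small that $\diam D<\e$, that $f\circ h\in\mathcal U$ for all $h\in\HM$ with $\rho(h,\id)\le\diam D$, and that $D$ is disjoint from $\{fz,\dots,f^Nz\}\setminus\{z\}$. The forward orbit of $z$ is countable, so after replacing $D$ by a suitable $rD$ we may assume that it avoids $\overline D\setminus D$.

Let $p\ge1$ and $k\ge0$ be the least integers with $f^pz\in D$ and $f^kx\in D$. Choose $s<1$ such that $B=sD$ contains these two points. For $0<j<p$ the point $f^jz$ lies outside $\overline D$. Therefore $z$ has a neighbourhood $V$ such that $f^p(V)\subset B$ and
$$f^j(V)\cap D=\emptyset,\qquad \diam f^j(V)<\e\qquad(0<j<p).$$
Let $h$ be a squeeze of $D$ with $h(\overline B)\subset V$, and put $g=f\circ h\in\mathcal U$. Since $g=f$ off $D$, we have $g^kx=f^kx\in B$, and by induction on $j$,
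$$g^j=f^j\circ h\ \text{ on }\overline B\qquad(1\le j\le p).$$
So $(B,p)$ is an $\e$-trap of $g$. As $h(z)=z$, we also get $g^jz=f^jz$ for $0\le j\le p$.

If $p\ge N$ we are done. Otherwise $f^pz=z$, by the choice of $D$. Then $z$ has the same periodic orbit under $f$ and $g$, and we replace $p$ by $Np$.
\end{proof}

\begin{theorem}\label{ae}
A typical $f\in X$ satisfies $\lambda(M\setminus W_\e(f))=0$ for all $\e>0$.
\end{theorem}

\begin{proof}
For a cube $D$ and $\e>0$, put
$$\mathcal S(D,\e)=\{f\in X:\lambda(D\setminus W_\e(f))<\e\}.$$
It suffices to show that this set is open and dense. Indeed, finitely many cubes cover $M$, and $W_\e(f)$ increases with $\e$. So if $f\in\mathcal S(D,1/q)$ for all integers $q\ge1$, then $\lambda(D\setminus W_\e(f))<1/q$ for all $q\ge1/\e$.

If $f\in\mathcal S(D,\e)$, the open set $W_\e(f)$ contains a compact set $K$ with $\lambda(D\setminus K)<\e$. By \eqref{open}, $K\subset W_\e(g)$ for all $g$ near $f$. Thus $\mathcal S(D,\e)$ is open.

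Now let $\mathcal U\subset X$ be open and nonempty. By continuity of conjugation, there are a nonempty open set $\mathcal U'\subset X$ and $0<\delta<\e/4$ such that $h^{-1}\circ f\circ h\in\mathcal U$ whenever $f\in\mathcal U'$, $h\in\HM$ and $\rho(h,\id)<\delta$. Divide $D$ into cubes $D_1,\dots,D_l$ as in Lemma \ref{grid}, with centres $x_1,\dots,x_l$, and choose $s<1$ with
$$\lambda\Big(D\setminus\bigcup_i sD_i\Big)<\e.$$
Each of the $l$ sets $\{f:x_i\in W_{\e/2}(f)\}$ is open by \eqref{open} and dense by Lemma \ref{closing}(b). So there is $f\in\mathcal U'$ for which the open set $W_{\e/2}(f)$ contains all the centres. Choose a squeeze of each $D_i$ that sends $sD_i$ into $W_{\e/2}(f)$, and let $h$ be the composition of these squeezes. The cubes are disjoint, so $\rho(h,\id)<\delta$ and $g=h^{-1}\circ f\circ h\in\mathcal U$. By \eqref{conj},
$$\bigcup_i sD_i\subset h^{-1}\big(W_{\e/2}(f)\big)\subset W_\e(g).$$
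Hence $g\in\mathcal U\cap\mathcal S(D,\e)$.
\end{proof}

\begin{corollary}\label{per}
A typical $f\in X$ satisfies $\Of\subset\overline{\Per}$.
\end{corollary}

\begin{proof}
Let $\mu\in\Of$ and $\e>0$. The set $A_\e(\mu)$ has positive measure, so it meets $W_\e(f)$ by Theorem \ref{ae}. Lemma \ref{brouwer}(b) then gives $\nu\in\Per$ with $d(\mu,\nu)<2\e$.
\end{proof}

\section{Pseudo-physical measures are nowhere dense}\label{sec4}
This section serves only for Theorem \ref{main2}. A \emph{trap} will mean an $\e$-trap for some $\e$.

\begin{lemma}\label{finite}
If $(B,p)$ is a trap of $f$, then $\mu(B)\in\{0,\frac1p,\frac2p,\dots,1\}$ for all $\mu\in\overline{\Per}$.
\end{lemma}

\begin{proof}
As in \cite{CT}, take a continuous $\psi\colon M\to[0,1]$ equal to $1$ on $f^p(\overline B)$ and to $0$ off $B$. Then
\begin{equation}\label{sandwich}
\psi\le\mathbf 1_B\le\psi\circ f^p .
\end{equation}
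So $\mu(B)=\int\psi\,d\mu$ for $\mu\in\Mf$, and this depends continuously on $\mu$. It remains to consider the measure $\mu$ on the orbit of a periodic point $x$. Then $\mu(B)$ is the density of $J=\{j\ge0:f^jx\in B\}$. Since $J+p\subset J$, this density is a multiple of $1/p$.
\end{proof}

\begin{lemma}\label{nonconst}
A typical $f\in X$ has a trap $(B,p)$ such that $\mu\mapsto\mu(B)$ is not constant on $\Mf$.
\end{lemma}

\begin{proof}
First let $X=\HM$. By Theorem \ref{ae}, a typical $f$ has a trap $(B,p)$ with $B\ne M$. As $M$ is connected, $B$ is not closed, so there is $x\in B\setminus f^p(\overline B)$. The set $J=\{j\in\Z:f^jx\in B\}$ satisfies $J+p\subset J$. It therefore meets each residue class modulo $p$ in nothing, in the whole class, or in a right half-line. The last case occurs, since $0\in J$ and $-p\notin J$. So $J$ has greater density among the positive integers than among the negative ones. Let $\mu^\pm\in\Mf$ be limit points of $e_n(f^{\pm1},x)$. Averaging \eqref{sandwich} along the orbit shows that these two densities are $\mu^+(B)$ and $\mu^-(B)$.

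Now let $X=\CM$. Consider the open set $\mathcal N$ of maps having two traps $(B,p)$ and $(B',p)$ with $f^j(\overline{B'})\cap\overline B=\emptyset$ for $0\le j<p$. For $f\in\mathcal N$, fixed points of $f^p$ in $B$ and in $B'$ give periodic measures $\nu,\nu'$ with $\nu(B)>0=\nu'(B)$. We show that $\mathcal N$ is dense.

By Lemmas \ref{brouwer} and \ref{closing}, it suffices to approximate a map $f$ with a periodic orbit $(z_j)_{j\in\Z/p\Z}$. Take small cubes $D_j$ centred at $z_j$. Choose $2p$ cubes $C_j,C'_j$, with centres $y_j,y_j'$, whose closures are pairwise disjoint and satisfy $\overline{C_j}\cup\overline{C_j'}\subset D_j\cap f^{-1}(D_{j+1})$. On $C_j$ replace $f$ by $(1-\beta_j)f+\beta_j\,y_{j+1}$, computed in the chart of $D_{j+1}$. Here $\beta_j\colon M\to[0,1]$ is continuous, equal to $1$ on $\frac12\overline{C_j}$ and to $0$ off $C_j$. Do the same on $C'_j$ with $y'_{j+1}$. The new map is within $\max_j\diam D_j$ of $f$. It belongs to $\mathcal N$, with $B=\frac12C_0$ and $B'=\frac12C_0'$.
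\end{proof}

\subsection{End of the proof of Theorem \ref{main2}}
\begin{proof}
Let $f$ satisfy Corollary \ref{per} and Lemma \ref{nonconst}, and let $\mu\in\Of$. Choose $\mu'\in\Mf$ with $\mu'(B)\ne\mu(B)$. The measures $(1-t)\mu+t\mu'$, $0\le t\le1$, give distinct masses to $B$. By Lemma \ref{finite}, only finitely many of them lie in $\Of\subset\overline{\Per}$. So $\mu$ is not interior to $\Of$.
\end{proof}

\section{Ergodic implies pseudo-physical}\label{sec5}
\begin{theorem}\label{erg}
A typical $f\in X$ satisfies $\Ef\subset\Of$.
\end{theorem}

\begin{proof}
Fix a countable dense set $\Sigma$ of probabilities on $M$. For $\sigma\in\Sigma$ and rational $\e>0$, let $\mathcal T(\sigma,\e)$ be the set of $f\in X$ having an $\e$-trap $(B,p)$ and a point $y\in B$ with
\begin{equation}\label{near}
d(e_p(f,y),\sigma)<\e.
\end{equation}
This set is open, by \eqref{emp} and the persistence of traps. Its boundary is therefore closed and nowhere dense, and a typical $f$ lies on none of these countably many boundaries. Fix such an $f$.

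Let $\mu\in\Ef$ and let $\e>0$ be rational. By Birkhoff's ergodic theorem and Poincar\'e's recurrence theorem, $\mu$-almost every point $z$ is recurrent and satisfies $e_n(f,z)\to\mu$. Fix such a $z$. Choose $\sigma\in\Sigma$ with $d(\sigma,\mu)<\e$, and then $N$ such that $d(e_n(f,z),\sigma)<\e$ for all $n\ge N$. Lemma \ref{closing}(a), with $x=z$, shows that $f$ lies in the closure of $\mathcal T(\sigma,\e)$. Since $f$ is not on the boundary, $f\in\mathcal T(\sigma,\e)$.

So $f$ itself has an $\e$-trap $(B,p)$ and a point $y\in B$ satisfying \eqref{near}. Let $\nu$ be given by Lemma \ref{brouwer}. For $x\in B$ and $\mu'\in p\omega(x)$,
$$d(\mu',\mu)\le d(\mu',\nu)+d(\nu,e_p(f,y))+d(e_p(f,y),\sigma)+d(\sigma,\mu)<4\e.$$
Thus $A_{4\e}(\mu)$ contains the nonempty open set $B$, which has positive measure. As $\e$ is arbitrarily small, $\mu\in\Of$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
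\begin{proof}
Periodic measures are ergodic and $\Of$ is closed. So Theorem \ref{erg} and Corollary \ref{per} give, for a typical $f\in X$,
\[\overline{\Per}\subset\overline{\Ef}\subset\Of\subset\overline{\Per}.\qedhere\]
\end{proof}

\end{document}
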